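\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ve}{\varepsilon}

\title{Sub-Riemannian balls in Sasakian manifolds via Myers' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short geometric proof of the global comparison, due to Baudoin and Bonnefont, between the sub-Riemannian and Riemannian distances of a complete Sasakian manifold with nonnegative horizontal Tanaka-Webster Ricci curvature. The proof rests on the Reeb flow and Myers' theorem, and its constants do not depend on the dimension.
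\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(\bM,\theta)$ be a connected, strictly pseudoconvex CR manifold of dimension $2n+1$, $n\ge 1$. We write $\cH=\ker\theta$ for its horizontal bundle, $J$ for the complex structure of $\cH$, $T$ for the Reeb field, and $\|X\|^2=d\theta(X,JX)$ for the Levi form, taken to be positive definite. Our convention is that $d\theta(X,Y)=-\theta([X,Y])$ for horizontal fields. The manifold is assumed to be Sasakian: the pseudo-hermitian torsion of its Tanaka-Webster connection is zero, or equivalently the flow of $T$ preserves $J$ (see \cite{DT}).

For $\tau>0$, define a Riemannian metric $g_\tau$ by
\[
g_\tau(X+vT,X+vT)=\|X\|^2+\frac{v^2}{\tau^2},\qquad X\in\cH,\ v\in\mathbb R,
\]
and let $d_\tau$ be its distance. The sub-Riemannian distance $d$ is the infimum of the lengths of horizontal paths. We suppose that $\bM$ is complete, meaning that one, and hence each, of the metrics $g_\tau$ is complete. It would be enough to ask that $d$ be complete, see Remark \ref{complete}. This note is devoted to the following result.

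\begin{theorem}\label{main}
Suppose that the Tanaka-Webster Ricci tensor $\cR$ satisfies $\cR(X,X)\ge0$ for all $X\in\cH$. Then, for all $\tau>0$ and $x,y\in\bM$,
\[
d_\tau(x,y)\le d(x,y)\le d_\tau(x,y)+40\sqrt{\tau}\,d_\tau(x,y)^{1/2}.
\]
\end{theorem}

This is the main theorem of Baudoin and Bonnefont \cite{BB}, with their dimensional constants $A_n$ and $B_n$ replaced by $1$ and $40$. It is a global form of the local estimate of Nagel, Stein and Wainger \cite{NSW}. The proof in \cite{BB}, like its extension in \cite{BBGM}, goes through the subelliptic heat kernel. It combines a Li-Yau inequality \cite{BG} and a parabolic Harnack inequality with Gaussian upper and lower bounds \cite{BBG}.

We work only with Riemannian geodesics. The Reeb flow turns a $g_\tau$-geodesic into a horizontal path that misses the target by a piece of Reeb orbit, so the problem is to bound the $d$-distance between the ends of such a piece. Since $g_\tau$ has large positive Ricci curvature in the direction of $T$, Myers' theorem prevents a long minimizing geodesic from being almost vertical. For a suitable $\tau$, the same construction therefore replaces the piece of orbit by one at most $3/4$ as long, and it remains to sum a geometric series.

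The ingredients are not new. Myers' theorem was applied to Sasakian manifolds by Hasegawa and Seino \cite{HS}, and Nitta and Sekiya \cite{NS} obtained a sub-Riemannian diameter bound by a second variation argument. Closest to our use of it is the work of Baudoin, Grong, Kuwada and Thalmaier \cite[Section 2]{BGKT}, where the same balance between vertical and horizontal curvature along $g_\tau$-geodesics gives Laplacian comparison and injectivity radius estimates. Making a path horizontal by a group action is standard on principal bundles \cite{Mo}, and so is the successive correction of endpoints in control theory. What we add is the contraction in Proposition \ref{reeb}, obtained by choosing a new $\tau$ at each step.

\section{Myers type estimates on Sasakian manifolds}

\subsection{Ricci curvature and minimizing geodesics}

We begin with the classical facts on which the proof relies.

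Let $\phi_h$, $h\in\mathbb R$, be the flow of $T$. It is defined for all times, because $T$ has constant length for a complete metric. It preserves $\theta$ and $J$, so each $\phi_h$ is an isometry of $d$ and of every $g_\tau$. By the Chow-Rashevskii theorem, $d$ is finite and induces the manifold topology \cite[Chapter 2]{Mo}.

The Ricci curvature of $g_\tau$ is given by
\begin{equation}\label{ricci}
\Ric_\tau(X+vT,X+vT)=\cR(X,X)-\frac{\|X\|^2}{2\tau^2}+\frac{nv^2}{2\tau^4},
\qquad X\in\cH,\ v\in\mathbb R .
\end{equation}
This is O'Neill's formula, see \cite[Theorem 9.70]{Be} or \cite[Section 2.4]{BGKT}. To check the normalization, note that $\bar g=g_\tau/(4\tau^2)$ is the Sasakian metric, in the sense of \cite{BoGa}, with contact form $\eta=\theta/(2\tau^2)$ and Reeb field $\xi=2\tau^2T$. It has the same Ricci tensor as $g_\tau$, and its transverse Ricci tensor is $\cR$. Thus \eqref{ricci} restates the identities $\Ric(\xi,\cdot)=2n\eta$ and $\Ric(X,X)=\cR(X,X)-2\bar g(X,X)$ of \cite[Section 7.3]{BoGa}.

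Finally, we use Myers' theorem \cite{My} in its form for a single geodesic.

\begin{theorem}[Myers]\label{myers}
Let $\gamma:[0,1]\to N$ be a minimizing geodesic in a Riemannian manifold of dimension $m$. If $\Ric(\gamma',\gamma')\ge k$ along $\gamma$ for some $k\in\mathbb R$, then $k\le(m-1)\pi^2$.
\end{theorem}

Indeed, if $E_1,\dots,E_{m-1}$ are parallel, orthonormal and normal to $\gamma$, then the index forms of the fields $\sin(\pi t)E_i$ are nonnegative, and their sum is at most $\frac12\left((m-1)\pi^2-k\right)$.

\subsection{Displacement estimates for the Reeb flow}

We now assume that $\cR\ge0$ on $\cH$. Fix a point $y\in\bM$ and set
\[
F(h)=d(y,\phi_h(y)),\qquad h\in\mathbb R.
\]
The function $F$ is continuous, and $F(0)=0$.

\begin{lemma}\label{step}
Let $x\in\bM$, $\tau>0$ and $L=d_\tau(x,y)$. There is a real number $v$ such that
\begin{equation}\label{lift}
d(x,y)\le L+F(v),\qquad |v|\le\tau L,
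\end{equation}
and
\begin{equation}\label{gain}
2v^2\le\tau^2L^2+4\pi^2\tau^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\bM$ be a minimizing $g_\tau$-geodesic from $x$ to $y$, and write $\gamma'=X+vT$ with $X$ horizontal. As $T$ is a Killing field, $v=\tau^2g_\tau(\gamma',T)$ is constant. Hence so is $\ell=\|X\|$, and
\[
\tau^2\ell^2+v^2=\tau^2L^2 .
\]
In particular $\ell\le L$ and $|v|\le\tau L$. The path $t\mapsto\phi_{-vt}(\gamma(t))$ joins $x$ to $\phi_{-v}(y)$. Its velocity is $(\phi_{-vt})_*X$, so it is horizontal and has length $\ell$. Since $d(\phi_{-v}(y),y)=F(v)$, the triangle inequality gives \eqref{lift}.

Next, \eqref{ricci} and Theorem \ref{myers} show that
\[
\frac{nv^2}{2\tau^4}-\frac{\ell^2}{2\tau^2}\le 2n\pi^2 .
\]
As $n\ge1$, it follows that $v^2\le\tau^2\ell^2+4\pi^2\tau^4$. Adding $v^2$ to both sides gives \eqref{gain}.
\end{proof}

The lemma holds for every $\tau$, and this freedom yields the key estimate.

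\begin{proposition}\label{reeb}
For every $h\in\mathbb R$, we have $F(h)\le40\sqrt{|h|}$.
\end{proposition}

\begin{proof}
For $h\ne0$, apply Lemma \ref{step} with $x=\phi_h(y)$ and $\tau=\sqrt{|h|}/5$. The Reeb orbit from $y$ to $x$ has $g_\tau$-length $|h|/\tau$, so $L\le|h|/\tau=5\sqrt{|h|}$. By \eqref{gain},
\[
2v^2\le\left(1+\frac{4\pi^2}{625}\right)h^2\le\frac98\,h^2 .
\]
Together with \eqref{lift}, this shows that for each $h$ there is a $v$ with
\[
F(h)\le5\sqrt{|h|}+F(v),\qquad |v|\le\frac34\,|h|
\]
(for $h=0$, take $v=0$). Iterating, we find numbers $h_k$ such that $|h_k|\le(3/4)^k|h|$ and
\[
F(h)\le5\sqrt{|h|}\,\sum_{j=0}^{k-1}\left(\frac34\right)^{j/2}+F(h_k).
\]
The sum is at most $8$, because $\sqrt{3/4}\le7/8$, and $F(h_k)\to0$ as $k\to\infty$.
\end{proof}

\section{Global distance estimates}

The main result follows at once.

\begin{proof}[Proof of Theorem \ref{main}]
A horizontal path has the same length for $g_\tau$ as for the sub-Riemannian metric, so $d_\tau\le d$. Given $x$, $y$ and $\tau$, take $v$ as in Lemma \ref{step}. By \eqref{lift} and Proposition \ref{reeb},
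\[
d(x,y)\le d_\tau(x,y)+40\sqrt{|v|}\le d_\tau(x,y)+40\sqrt{\tau\,d_\tau(x,y)}.\qedhere
\]
\end{proof}

We close with two remarks on the hypotheses.

\begin{remark}
Suppose only that $\cR(X,X)\ge-K\|X\|^2$, with $K\ge0$. Then \eqref{gain} holds with $\tau^2L^2$ multiplied by $1+2K\tau^2$. Since $1+\frac1{25}+\frac{4\pi^2}{625}\le\frac98$, the proof of Proposition \ref{reeb} still works when $2K|h|\le1$. The function $F$ is subadditive, so cutting an arbitrary $h$ into $\lfloor2K|h|\rfloor+1$ equal parts gives $F(h)\le40\sqrt{|h|+2Kh^2}$. Therefore
\[
d\le d_\tau+40\sqrt{\tau d_\tau+2K\tau^2d_\tau^2},
\]
which recovers the Sasakian case of the distance comparison theorem of \cite{BBGM}.
\end{remark}

\begin{remark}\label{complete}
It is known that completeness of $d$ implies that of $g_1$ (see \cite[Section 2]{BBGM}). Here is a direct argument. If $d$ is complete, its closed bounded sets are compact, since $(\bM,d)$ is a locally compact length space. Fix $x$ and $\ve>0$ such that $\phi_t(x)$ exists for $|t|\le\ve$, and let $\sigma$ be a horizontal path of length $r$ starting at $x$. As long as the flow is defined on $\sigma$ and $|t|\le\ve$, the path $\phi_t\circ\sigma$ stays within $d$-distance $r$ of the arc $\phi_{[-\ve,\ve]}(x)$, hence in a fixed compact set. So the flow is defined on $\sigma$ for all $|t|\le\ve$. Every point lies on such a path, so $T$ is a complete vector field.

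Now let $\gamma$ be any path from $x$ of $g_1$-length at most $r$, and put $h(t)=\int_0^t\theta(\gamma')$. Then $|h(t)|\le r$, and $t\mapsto\phi_{-h(t)}(\gamma(t))$ is horizontal with length at most $r$. Thus $\gamma$ stays in the compact set $\phi_{[-r,r]}(\{z:d(x,z)\le r\})$, and $g_1$ is complete.
\end{remark}

\end{document}
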